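\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ath}{\alpha_{\rm th}}
\newcommand{\GB}{R^2_{\rm GB}}
\newcommand{\B}{{\cal B}}

\begin{document}

\begin{center}
{\Large\bf Sharp thermodynamic bounds on the\\ tachyonic instability of black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been proposed that the tachyonic instability behind spontaneous scalarization reflects the thermodynamic instability of the bald black hole in the grand canonical ensemble (GCE). We prove a quantitative form of this relation. For the Maxwell-scalar coupling, the threshold $\ath$ of axisymmetric instability of every charged, nonextremal Kerr-Newman black hole obeys
$\B(2TS/M)\le\ath\Phi Q/M\le\B(2G/M)$.
Here $G=TS+\Omega J$ is the Gibbs free energy and $\B$ is fixed by a zero of a Legendre function. Either equality holds exactly when $J=0$. It follows that $1/4<\ath Q^2/M^2<j_0^2\simeq5.78$, with optimal constants. For the Gauss-Bonnet coupling, we bound the threshold of a static vacuum black hole by its Euclidean negative eigenvalue. We also show that the Kerr threshold lies below $2G^2$ and is not monotonic in the spin. Finally, if the AdS vacuum is stable, a Schwarzschild-AdS black hole in any dimension can be tachyonic only when $G>0$. Negative specific heat is not necessary in four dimensions, and not sufficient in six or more.
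\end{abstract}

\section{Introduction}

The Euclidean Schwarzschild solution has a negative mode, which accompanies its negative specific heat~\cite{GPY}. Charge and rotation can make the specific heat positive. Even so, Reissner-Nordstr\"om (RN), Kerr and Kerr-Newman (KN) black holes remain unstable in the grand canonical ensemble (GCE)~\cite{MPS,Rup}.

The same black holes develop a tachyonic instability when a scalar field is coupled to the Gauss-Bonnet (GB) term~\cite{GBs,Cunha} or to the Maxwell term~\cite{HRSF} with a strength $\alpha$ above a threshold $\ath$. Myung, Zou and Lai~\cite{MZL} compared numerical threshold curves with the thermodynamic response functions. They concluded that the tachyonic instability reflects the instability in the GCE, and extended the claim to the Schwarzschild-AdS (SAdS) black hole. Their relation is qualitative. Both instabilities occur throughout the parameter range, but no thermodynamic quantity is shown to control $\ath$.

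The RN threshold is known exactly~\cite{HRSF}, and its neighborhood has recently been related to entropy production~\cite{Fu}. For KN black holes, the analytic results we know of concern the large-coupling regime~\cite{Hod}. At finite coupling the scalar equation does not separate, and thresholds have been obtained numerically~\cite{Lai,Guo,Recent}. The Kerr threshold for the GB coupling~\cite{Cunha,ZM} and the SAdS threshold~\cite{BHAU,GKPW} have also been found numerically. Recent thermodynamic studies~\cite{Fu,Phase} compare scalarized with bald solutions, which is a different question.

In this work we show that the thermodynamics of the bald black hole bounds its threshold. The main result is Theorem~\ref{thKN}, which confines the KN threshold between two values of the function that solves the RN problem. Theorems~\ref{thneg} and~\ref{thK} treat the GB coupling. Theorem~\ref{thAdS} tests the relation in AdS, where either instability can be absent.

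Throughout, $\alpha>0$, $T>0$, and the scalar is massless and linearized. On rotating backgrounds we consider axisymmetric perturbations, as in~\cite{MZL}. Published numerical thresholds are quoted only for comparison and enter no proof.

\section{Static black holes}

\subsection{Thermodynamic instability in GCE}

The Gibbs free energy of the RN black hole is
\begin{equation}
G=M-TS-\Phi Q=\frac{(1-\Phi^2)^2}{16\pi T}=TS=\frac{M-\Phi Q}{2}.
\end{equation}
The specific heat at fixed potential therefore obeys
\begin{equation}
TC_\Phi=-T^2\partial_T^2G=-2G .
\end{equation}
Thus $G>0$ expresses both the global instability relative to flat space and the local instability. A dimensionless measure of both is $2G/M=\sqrt{1-q^2}$, where $q=Q/M$.

\subsection{Tachyonic instability with scalar couplings}

We use the two Lagrangians of~\cite{MZL},
\begin{equation}
R-\tfrac12(\partial\phi)^2+\alpha\phi^2\GB,\qquad
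R-2(\partial\phi)^2-(1+\alpha\phi^2)F^2 .
\end{equation}
Around a bald black hole the scalar obeys $(\nabla^2-\mu^2)\phi=0$, with $\mu^2=-2\alpha\GB$ or $\mu^2=\alpha F^2/2$.

In every case below this equation has the form ${\cal N}\partial_t^2\phi=-{\cal H}\phi$ with ${\cal N}>0$. The quadratic form of ${\cal H}$ is $K[\phi]-\alpha P[\phi]$, where $K$ is the gradient energy and $-\alpha P$ comes from $\mu^2\phi^2$. Define
\begin{equation}
\ath=\inf_{P[\phi]>0}\frac{K[\phi]}{P[\phi]}, \label{var}
\end{equation}
with $\phi$ compactly supported outside the horizon.

This is the exact threshold, by a standard argument~\cite{Wald}. Take the Friedrichs extension of ${\cal N}^{-1}{\cal H}$ in $L^2({\cal N})$. In the asymptotically flat case its potential term is bounded and tends to zero at the horizon and at infinity, so the essential spectrum is nonnegative. For $\alpha>\ath$ there is then an eigenvalue $-\Gamma^2<0$, and a normalizable mode grows as $e^{\Gamma t}$. For $\alpha\le\ath$ the operator is nonnegative and no such mode exists.

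Trial functions in (\ref{var}) need not vanish at the horizon, because a logarithmic cutoff there costs arbitrarily little energy. In four dimensions a $1/r$ tail is also allowed.

We shall use one elementary inequality repeatedly. Let $p>0$ on $[0,1)$ with $p(1)=0$, and let $\psi$ be smooth and positive on $(0,1]$. For $f$ vanishing near $z=0$,
\begin{equation}
\int_0^1pf'^2dz\ge\int_0^1\frac{-(p\psi')'}{\psi}f^2dz, \label{super}
\end{equation}
since the difference is $\int p\psi^2[(f/\psi)']^2dz$. In our applications the weight on the right is bounded, so (\ref{super}) extends by density to $f(0)=0$.

\paragraph{Maxwell coupling.}
For $0\le\sigma\le1$ define
\begin{equation}
\B(\sigma)=\inf_{f(0)=0}\frac{\int_0^1(1-z)\,[1-z+\sigma(1+z)]\,f'^2dz}{\int_0^1f^2dz}. \label{B}
\end{equation}
The infimum is attained for $\sigma>0$. Each quotient is affine and increasing in $\sigma$, so $\B$ is continuous, concave and strictly increasing. Hardy's inequality gives $\B(0)=1/4$. At $\sigma=1$ the minimizer is $J_0(j_0\sqrt{1-z})$, where $j_0\simeq2.405$ is the first zero of $J_0$. Hence $\B(1)=j_0^2/2$.

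For $0<\sigma<1$, the variable $1+(1-\sigma)(1-z)/\sigma$ turns the Euler-Lagrange equation into Legendre's equation. It follows that
\begin{equation}
\B(\sigma)=(1-\sigma)\Big(\frac14+\nu^2\Big),\qquad P_{-1/2+i\nu}(1/\sigma)=0, \label{leg}
\end{equation}
where $\nu$ is the smallest positive root.

For the RN black hole, the substitution $z=r_+/r$ in (\ref{var}) gives
\begin{equation}
\ath^{\rm RN}\,\frac{\Phi Q}{M}=\B\Big(\frac{2G}{M}\Big). \label{RN}
\end{equation}
This is the zero-mode condition of~\cite{HRSF} written in thermodynamic variables.

\paragraph{GB coupling.}
For the Schwarzschild black hole the same substitution gives
\begin{equation}
\ath^{\rm S}=\hat\alpha M^2,\qquad
6\hat\alpha=g_{\rm S}\equiv\min_{f(0)=0}\frac{\int_0^1(1-z)f'^2dz}{\int_0^1z^2f^2dz}. \label{gS}
\end{equation}
The trial function $f=z^2$ gives $g_{\rm S}\le7/3$. Inequality (\ref{super}) with $\psi=z+z^2/2+z^3/3+z^4/4$ gives $g_{\rm S}\ge48/25$. Therefore
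\begin{equation}
8/25\le\hat\alpha\le7/18, \label{ahat}
\end{equation}
in agreement with the numerical value $0.363$~\cite{MZL}.

An analogy between the Euclidean negative mode and the tachyonic mode was drawn in~\cite{MZL}. In fact the first forces the second.

\begin{theorem}\label{thneg}
Consider a static Ricci-flat black hole in $D\ge4$ dimensions, with flat or Kaluza-Klein asymptotics. Suppose its Euclidean section has a static traceless mode $\Delta_{\rm L}h=\lambda h$ with $\lambda<0$, where $h$ and $\nabla h$ are square integrable. Then the GB threshold satisfies
\begin{equation}
\ath\,|\lambda|\le\frac{D-2}{4(D-1)} .
\end{equation}
\end{theorem}

\noindent{\it Proof.}
The Riemann tensor equals the Weyl tensor $C$, and $\GB=|C|^2$. For traceless symmetric $h$, Huisken's inequality~\cite{Hui} states that
\[
|C_{acbd}h^{ab}h^{cd}|\le\kappa|C||h|^2,\qquad \kappa^2=\frac{D-2}{2(D-1)} .
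\]
Put $u=|h|$, so that $|\nabla u|\le|\nabla h|$ by Kato's inequality. Contracting $\Delta_{\rm L}h_{ab}=-\nabla^2h_{ab}-2C_{acbd}h^{cd}$ with $h^{ab}$ and integrating, we obtain
\[
\int|\nabla u|^2\le\int\big(2\kappa|C|-|\lambda|\big)u^2\le\frac{\kappa^2}{|\lambda|}\int\GB\,u^2 .
\]
Up to the period of Euclidean time, $K[u]=\int|\nabla u|^2$ and $P[u]=2\int\GB u^2$. Inserting $u$ in (\ref{var}) proves the claim. $\Box$

\medskip
Weyl curvature estimates are familiar in the stability theory of compact Einstein metrics~\cite{IN}. Their advantage here is that no explicit metric is needed. For the Schwarzschild black hole, $\lambda\simeq-0.192/M^2$ gives $\ath\le0.87M^2$, which is within a factor of $2.4$ of the true value.

\section{Rotating black holes}

\subsection{Thermodynamic instability in GCE}

The KN horizons obey $r_++r_-=2M$ and $r_+r_-=a^2+Q^2$, where $a=J/M$. We need
\begin{equation}
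TS=\frac{r_+-r_-}{4},\qquad \Omega J=\frac{Ma^2}{r_+^2+a^2},\qquad
\Phi Q=\frac{Q^2r_+}{r_+^2+a^2}.
\end{equation}
Smarr's formula gives
\begin{equation}
G=TS+\Omega J=\tfrac12(M-\Phi Q)>0. \label{smarr}
\end{equation}

The signature of the Weinhold metric $g_W={\rm Hess}\,M(S,J,Q)$ can be found without diagonalizing it. The scaling law $M(\ell^2S,\ell^2J,\ell Q)=\ell M$ shows that $g_W$ maps $V=(2S,2J,Q)$ to $(-T,-\Omega,0)$. Hence
\begin{equation}
g_W(V,V)=-2G. \label{gW}
\end{equation}
Next write $M=\sqrt{u^2+v^2}$, with $u=m+Q^2/4m$, $v=J/2m$ and $m=\sqrt{S/4\pi}$. On the plane $dS=0$,
\[
g_W=\frac{(u\,dv-v\,du)^2}{M^3}+\frac{u\,dQ^2}{2mM},
\]
which is positive definite. The signature is therefore $(-,+,+)$, and $G$ again measures the unstable direction.

The instability itself is known~\cite{Rup}, and the scaling argument was used for vacuum black holes in~\cite{DFMRS}. We now show that the same $G$ bounds the tachyonic threshold.

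\subsection{Tachyonic instability with Maxwell coupling}

In Boyer-Lindquist coordinates, with $x=\cos\theta$ and $\Delta=(r-r_+)(r-r_-)$, an axisymmetric perturbation obeys
\begin{equation}
\Big[\frac{(r^2+a^2)^2}{\Delta}-a^2(1-x^2)\Big]\phi_{tt}
=(\Delta\phi_r)_r+\big((1-x^2)\phi_x\big)_x-(r^2+a^2x^2)\mu^2\phi .
\end{equation}
The bracket is positive outside the horizon, including the ergoregion, so (\ref{var}) applies.

For the rest of Section 3 we choose units with $r_+=1$, and set
\[
c=a^2\le r_-<1,\qquad z=1/r,\qquad p=(1-z)(1-r_-z).
\]
Writing $\iint$ for $\frac12\int_0^1dz\int_{-1}^1dx$, we have
\begin{equation}
K=\iint\Big[p\,\phi_z^2+\frac{1-x^2}{z^2}\phi_x^2\Big]. \label{K}
\end{equation}
The effective masses listed in~\cite{MZL} give
\begin{align}
\text{KN, Maxwell:}\quad P&=Q^2\iint w_1(cz^2x^2)\phi^2,& w_1(\tau)&=\frac{1-6\tau+\tau^2}{(1+\tau)^3},\\
\text{Kerr, GB:}\quad P&=96M^2\iint z^2w_2(cz^2x^2)\phi^2,& w_2(\tau)&=\frac{1-15\tau+15\tau^2-\tau^3}{(1+\tau)^5}.
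\end{align}
Both weights can change sign. Differentiation verifies that
\begin{equation}
\int_0^xw_i(\epsilon s^2)\,ds=x\,h_i(\epsilon x^2),\qquad
h_1=\frac{1-\tau}{(1+\tau)^2},\quad h_2=\frac{1-\frac83\tau+\frac13\tau^2}{(1+\tau)^4}. \label{h}
\end{equation}
With $v=1/(1+\tau)$, one has $h_1''=2v^3(6v-1)$ and $h_2''=2v^4(40v^2-20v+1)$. Thus $h_1$ and $h_2$ are convex on $[0,1]$.

We also need two properties of the variational problem. First, the infimum (\ref{var}) is attained. Indeed, with $1-z=\varrho^2$, the form $K$ dominates a multiple of the Dirichlet integral on the product of a disc and a sphere. Rellich's theorem then makes $P$ compact relative to $K$.

Second, $Q^2\ath$ (Maxwell) and $M^2\ath$ (GB) are real analytic in the parameters. If $\phi$ is a minimizer, so is $|\phi|$, which has no interior zero by Harnack's inequality. The eigenvalue is therefore simple and isolated, and it inherits the analytic dependence of the forms on $(c,r_-)$. In particular the threshold is regular on the Davies curve, as observed in~\cite{MZL}.

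\begin{theorem}\label{thKN}
For every KN black hole with $Q\ne0$ and $T>0$, the threshold for the Maxwell coupling satisfies
\begin{equation}
\boxed{\;\B\Big(\frac{2TS}{M}\Big)\le\ath\,\frac{\Phi Q}{M}\le\B\Big(\frac{2TS+2\Omega J}{M}\Big)=\B\Big(\frac{2G}{M}\Big).\;} \label{main}
\end{equation}
Both inequalities are equalities for $J=0$, and both are strict for $J\neq0$.
\end{theorem}

The case $J=0$ is (\ref{RN}), so we assume $c>0$.

\medskip
\noindent{\it Proof of the upper bound.}
The idea is to use the electric potential as the radial coordinate. Let $R=r+c/r$, which increases from $R_+=1+c$ to infinity, and put $\zeta=R_+/R$. By (\ref{h}), the angular average of the weight in $P$, per unit $r$, is
\[
\frac{Q^2}{r^2}\,h_1\Big(\frac{c}{r^2}\Big)=-\frac{d}{dr}\frac{Q^2}{R}=-\Phi Q\,\frac{d\zeta}{dr}.
\]
For $\phi=f(\zeta)$ we therefore get
\begin{equation}
P=\Phi Q\int_0^1f^2d\zeta,\qquad K=\int_0^1\frac{R_+\,\Delta\,R'}{R^2}\,f'^2d\zeta . \label{PK}
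\end{equation}
Using $r_-=c+Q^2$, one checks the identity
\[
(R-R_+)(R-Q^2)-\Delta\,R'=\frac{c(r-1)}{r^2}\big[2(r-c)+Q^2(r-1)\big].
\]
The right side is positive for $r>1$. Also $R_++Q^2=2M$ and $Q^2>\Phi Q=M-2G$. Consequently
\[
\frac{R_+\,\Delta\,R'}{R^2}<(1-\zeta)\big[2M-Q^2(1+\zeta)\big]
<(1-\zeta)\big[M(1-\zeta)+2G(1+\zeta)\big].
\]
Take for $f$ the minimizer of (\ref{B}) at $\sigma=2G/M$. Then (\ref{PK}) gives $\ath\Phi Q<M\B(2G/M)$.

\medskip
\noindent{\it Proof of the lower bound.}
Since $p=(1-z)[M(1-z)+2TS(1+z)]$, the number $g=M\B(2TS/M)$ is the lowest eigenvalue of
\begin{equation}
-(pf')'=gf,\qquad f(0)=0, \label{gs}
\end{equation}
with $f$ regular at $z=1$. The trial function $z$ shows that $g\le(3-r_-)/2\le(3-c)/2$. Because $\Phi Q=Q^2/(1+c)$, we have to prove that
\[
E\equiv K-g(1+c)\iint w_1\phi^2>0\qquad\text{for all }\phi\ne0 .
\]
Applied to the minimizer of (\ref{var}), this gives the strict bound.

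{\it Step 1: removing the angular dependence.}
Fix $z$ and let $\epsilon=cz^2$. By (\ref{h}),
\[
w_1(\epsilon x^2)=h_1(\epsilon)+U_x,\qquad U=x\,[h_1(\epsilon x^2)-h_1(\epsilon)],\qquad U(\pm1)=0 .
\]
Integrating by parts and completing the square gives
\begin{equation}
\int\Big[\frac{1-x^2}{z^2}\phi_x^2-g(1+c)U_x\phi^2\Big]dx\ge
-g^2(1+c)^2z^2\int\frac{U^2\phi^2}{1-x^2}\,dx. \label{ang}
\end{equation}
With $v=1/(1+\epsilon x^2)$ and $v_1=1/(1+\epsilon)$, we have
\[
U=\epsilon x(1-x^2)\,vv_1\,(2v+2v_1-1).
\]
The last factor lies between $0$ and $1+2v_1$. Moreover $1/v=(1-x^2)+(1+\epsilon)x^2$, so the arithmetic-geometric mean inequality gives $x^2(1-x^2)v^2\le v_1/4$. Hence
\[
\frac{U^2}{1-x^2}\le\frac{\epsilon^2(3+\epsilon)^2}{4(1+\epsilon)^5}\le\frac{c^2(3+c)^2}{4(1+c)^5}.
\]
The second inequality holds because the derivative of the middle expression has the sign of $(1-\epsilon)(6+\epsilon)$. Substituting in (\ref{ang}), we obtain
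\begin{equation}
E\ge\iint\big[p\,\phi_z^2-g\,\omega(z)\phi^2\big], \label{rad}
\end{equation}
where
\[
\omega=(1+c)h_1(cz^2)+Az^2>0,\qquad A=\frac{gc^2(3+c)^2}{4(1+c)^3}.
\]

{\it Step 2: the weight $\omega$ is below one on average.}
The bound on $g$ gives
\[
A\le\frac{9c^2(3+c)}{8(1+c)^3}<\frac{2c}{2+c},
\]
where the last inequality is equivalent to $16-6c+3c^2+7c^3>0$. Together with $\ln(1+c)\ge2c/(2+c)$, this yields
\begin{equation}
\omega(1)=\frac{1-c}{1+c}+A<1,\qquad
\int_0^1\omega\,d(z^2)=2-\frac{1+c}{c}\ln(1+c)+\frac A2<1. \label{mean}
\end{equation}
Now $\omega$ is convex in $z^2$ and $\omega(0)=1+c>1$. So $1-\omega$ changes sign exactly once, from negative to positive, at some point $z_0$.

Let $f>0$ be the ground state of (\ref{gs}). Then
\[
f'(z)=\frac{g}{1-r_-z}\cdot\frac{1}{1-z}\int_z^1f\,ds .
\]
This shows that $f$ increases, and hence that both factors on the right increase. Thus $f$ is convex and $f/z$ increases. By (\ref{mean}),
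\[
\int_0^1(1-\omega)f\,dz\ge\frac{f(z_0)}{z_0}\int_0^1(1-\omega)z\,dz>0 .
\]
The single sign change then implies
\begin{equation}
\int_z^1\omega f\,ds<\int_z^1f\,ds\qquad(0\le z<1). \label{tail}
\end{equation}

{\it Step 3: a positive supersolution.}
Define $\psi$ by $\psi(0)=0$ and $p\psi'=g\int_z^1\omega f\,ds$. By (\ref{tail}), $0<\psi<f$ on $(0,1]$. Therefore
\[
-\frac{(p\psi')'}{\psi}=g\omega\,\frac f\psi>g\omega .
\]
Applying (\ref{super}) at each $x$ shows that the right side of (\ref{rad}) is positive. $\Box$

\medskip
Theorem~\ref{thKN} has three consequences.

First, {\it a rotating black hole has a strictly lower threshold than the RN black hole with the same $M$ and $Q$.} The upper bound reads $\ath\le\B(\sigma)/(1-\sigma)$ with $\sigma=1-\Phi Q/M$, and it increases with $\sigma$. Rotation lowers $r_+$, so it raises $\Phi Q=Q^2/(2M-Q^2/r_+)$ and lowers $\sigma$. This enhancement was seen numerically in~\cite{MZL,Lai}.

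Second, the whole family obeys
\begin{equation}
\frac14<q^2\ath<j_0^2 . \label{univ}
\end{equation}
This follows from $1/4<\B\le j_0^2/2$ and $M<Q/\Phi<2M$. Both constants are optimal, since RN black holes approach them as $q\to1$ and $q\to0$.

Third, the concavity of $\B$ shows that the ratio of the two bounds in (\ref{main}) is at most $1+\Omega J/TS$. They are therefore close at moderate spin. For example, take $q=0.3$ and $a=0.4M$. The RN thresholds $60.699$ at $q=0.3$ and $19.499$ at $q=0.5$, tabulated in~\cite{Fu}, give $56.6<\ath<60.7$.

\subsection{Tachyonic instability with GB coupling}

For the Kerr black hole $G=M/2$. In our units,
\[
r_-=c,\qquad M=\frac{1+c}2,\qquad \frac{2TS}{M}=\frac{1-c}{1+c},\qquad\frac{\Omega J}{M}=\frac{c}{1+c}.
\]
Equation (\ref{var}) becomes
\begin{equation}
\frac{\ath}{M^2}=\frac{g(c)}{6(1+c)^4},\qquad g(c)=\min\frac{K}{\iint z^2w_2\phi^2}, \label{gK}
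\end{equation}
where the minimum is over $\phi$ with positive denominator.

\begin{theorem}\label{thK}
For every Kerr black hole with $T>0$,
\begin{equation}
M\Big(1-\frac{\Omega J}{M}\Big)^3\Big(2\hat\alpha\,TS+\frac{\Omega J}{24}\Big)\le\ath<2G^2, \label{Kb}
\end{equation}
with equality on the left at $J=0$. For slow rotation,
\begin{equation}
\ath=\hat\alpha\,\big[M^2+\gamma a^2+O(a^4/M^2)\big],\qquad\gamma>1/20, \label{slow}
\end{equation}
whereas $\ath<\hat\alpha M^2$ near extremality.
\end{theorem}

\noindent{\it Proof of the lower bound.}
We have $w_2(\tan^2\chi)=\cos6\chi\cos^4\chi\le1$ and $p=(1-c)(1-z)+c(1-z)^2$. Apply (\ref{gS}) to the first term of $p$ and Hardy's inequality to the second. This gives $g(c)\ge(1-c)g_{\rm S}+c/4$, which is the left side of (\ref{Kb}).

\medskip
\noindent{\it Proof of the upper bounds.}
Take $\phi=z^2Y(x)$, where $Y\ge0$ is even and nonincreasing on $[0,1]$. With all integrals over $[0,1]$, define
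\[
n=\frac{\int(1-x^2)Y'^2dx}{\int Y^2dx},\qquad \beta=\frac73\,\frac{\int x^2Y^2dx}{\int Y^2dx}.
\]
Then $K=\frac13(1+n-\frac35c)\int Y^2dx$.

Introduce the positive measure $d\rho=-d(Y^2)+Y(1)^2\delta_1$, where $\delta_1$ is the unit mass at $x=1$. It satisfies $\int x\,d\rho=\int Y^2dx$ and $\int x^3d\rho=3\int x^2Y^2dx$. Integration by parts with (\ref{h}), followed by Jensen's inequality, gives
\[
\iint z^2w_2\phi^2=\int z^6dz\int h_2(cz^2x^2)\,x\,d\rho\ge\frac17h_2(\beta c)\int Y^2dx .
\]
Dropping the positive $\tau^2$ term in $h_2$, we find for $0<c<3/(8\beta)$ that
\begin{equation}
\frac{\ath}{M^2}<Z(c)\equiv\frac7{18}\,\frac{1+n-\frac35c}{1-\frac83\beta c}\Big(\frac{1+\beta c}{1+c}\Big)^4 .
\end{equation}
Two differentiations show that $\ln Z$ is convex if $\beta\le1$ and $\frac83\beta\ge\frac{3}{5(1+n)}$. It is then enough to check the endpoints of an interval. Both choices below meet these conditions.

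On $0<c\le3/7$, take $Y=1-\frac35x^2$. Then $n=2/7$, $\beta=95/189$, and
\[
Z(0)=\frac12,\qquad Z(\tfrac37)=\frac25\cdot\frac{1323}{563}\Big(\frac{268}{315}\Big)^4<0.493 .
\]
On $3/7\le c<1$, take $Y=(1-x^2)^2$. Then $n=2$, $\beta=7/33$, and
\[
Z(\tfrac37)=\frac{16}{15}\cdot\frac{33}{25}\Big(\frac{42}{55}\Big)^4<0.48,\qquad
Z(1)=\frac{14}{15}\cdot\frac{99}{43}\Big(\frac{20}{33}\Big)^4<0.30 .
\]
Together with (\ref{ahat}) at $c=0$, this proves $\ath<M^2/2=2G^2$. Since $Z(1)<8/25\le\hat\alpha$, it also proves the near-extremal statement.

\medskip
\noindent{\it Proof of (\ref{slow}).}
Let $f>0$ be the minimizer of (\ref{gS}), so that $((1-z)f')'+g_{\rm S}z^2f=0$. Let $\langle\cdot\rangle$ denote the average with weight $z^2f^2$. Since $w_2=1-20\tau+O(\tau^2)$, first-order perturbation theory gives
\[
\frac{g'(0)}{g_{\rm S}}=\frac{20}{3}\langle z^2\rangle-\frac{\int z(1-z)f'^2dz}{\int(1-z)f'^2dz}.
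\]
Multiplying the equation for $f$ by $zf$ and integrating shows that the last fraction equals $\langle z\rangle-\langle z^{-2}\rangle/(2g_{\rm S})$.

Put $\eta=\langle z^2\rangle$. Using $\langle z\rangle\le\sqrt\eta$, $\langle z^{-2}\rangle\ge1/\eta$ and $g_{\rm S}\le7/3$, we get
\begin{equation}
\frac{d}{dc}\ln\frac{\ath}{M^2}\Big|_{c=0}\ge\frac{20}3\eta-\sqrt\eta+\frac{3}{14\eta}-4 . \label{der}
\end{equation}
Now $f'(z)/g_{\rm S}$ is the mean of the increasing function $s^2f(s)$ over $[z,1]$. So $f$ is convex and $f/z$ increases. Comparison with the weight $z^4$ gives $\eta\ge5/7$.

The right side of (\ref{der}) increases on $[5/7,1]$ and exceeds $1/5$ at $\eta=5/7$. Since $c=a^2/(4M^2)+O(a^4/M^4)$, we obtain (\ref{slow}). $\Box$

\medskip
The Kerr threshold is thus not a decreasing function of $a$, contrary to the description in~\cite{MZL}. The time-domain values quoted in~\cite{ZM} already hint at this: they are $0.363,\,0.375,\,0.363,\,0.3$ at $a/M=0,\,0.3,\,0.5,\,0.9$.

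\section{SAdS black hole}

\subsection{Thermodynamic instability in GCE}

We work in $D=d+1\ge4$ dimensions with AdS radius $L$. Setting $k=L^2/r_+^2$ and $y=(r_+/r)^d$, the metric function of the spherical SAdS black hole is
\begin{equation}
-g_{tt}=\frac{r^2}{L^2}H(y),\qquad H=1+ky^{2/d}-(1+k)y\ \ge\ 1-y .
\end{equation}
The temperature is $T=r_+[d+(d-2)k]/(4\pi L^2)$, and $G$ is a positive multiple of $k-1$.

The two notions of thermodynamic instability now differ. The black hole is globally unstable for $k>1$~\cite{HP}. Its specific heat is negative only for $k>k_*\equiv d/(d-2)$. In four dimensions its moment of inertia is positive, so it is locally stable in the GCE for $k<3$~\cite{MPS,MZL}.

\subsection{Tachyonic instability with scalar coupling}

The GB invariant is
\begin{equation}
\GB={\cal R}_0(1+4sy^2),\qquad {\cal R}_0=\frac{(d+1)d(d-1)(d-2)}{L^4},\qquad
s=\frac{(d-1)(1+k)^2}{4(d+1)} .
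\end{equation}
Empty AdS is itself unstable above the Breitenlohner-Freedman value $\alpha_{\rm BF}=d^2/(8L^2{\cal R}_0)$~\cite{BF}. We therefore call the black hole {\it scalarizable} if it has a growing mode for some $0<\alpha<\alpha_{\rm BF}$, with the standard (Dirichlet) condition at infinity.

For such $\alpha$, Hardy's inequality makes the energy nonnegative on functions supported near infinity. The essential spectrum is again nonnegative, so the black hole is scalarizable exactly when $K-\alpha_{\rm BF}P$ takes a negative value.

\begin{theorem}\label{thAdS}
(i) In every dimension $D\ge4$, a scalarizable SAdS black hole has $G>0$.

(ii) For $D=4$, it is scalarizable if $k>\sqrt3$, and is not if $k\le3/2$. In particular, the locally stable black holes with $\sqrt3<k<3$ are scalarizable.

(iii) For each $D\ge6$ there is a $\delta>0$ such that it is not scalarizable for $k\le k_*+\delta$. This range includes black holes with negative specific heat.
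\end{theorem}

\noindent{\it Proof.}
Angular dependence only raises the energy, so let $\phi=\sqrt y\,u(y)$ with $u=0$ near $y=0$. Up to a positive factor, $K-\alpha_{\rm BF}P$ equals
\begin{equation}
E=\int_0^1\Big[H\phi_y^2-\Big(\frac1{4y^2}+s\Big)\phi^2\Big]dy=\int_0^1\big[yHu'^2+{\cal V}u^2\big]dy,
\end{equation}
where
\[
{\cal V}=\frac{1+k}4+\frac{k(d-4)}{4d}\,y^{2/d-1}-sy .
\]
Suppose that ${\cal V}\ge {\cal V}_0+X'$, with ${\cal V}_0$ constant and $X(1)=0$. Completing the square as in (\ref{ang}) gives
\begin{equation}
E\ge\int_0^1\Big[{\cal V}_0-\frac{X^2}{y(1-y)}\Big]u^2dy . \label{ads}
\end{equation}

For $d\ge4$ we use $y^{2/d-1}\ge1$ and take $X=\frac s2y(1-y)$. The bracket in (\ref{ads}) is then at least
\[
m(k)=\frac14+\frac{k}{2k_*}-\frac s2-\frac{s^2}{16}.
\]
This function is concave in $k$, and $m(0)>0$ because $s<1/4$ at $k=0$. For $d=4$ and $k=1$ we have $s=3/5$ and $m>0$, which proves (i) for $D=5$.

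For $d\ge5$ and $k=k_*$,
\[
s=1+\frac{3d-5}{(d+1)(d-2)^2}<\frac65,\qquad m(k_*)>\frac34-\frac35-\frac9{100}>0 .
\]
This proves (iii). Since $k_*>1$, it also proves (i) for $D\ge6$.

For $d=3$ we have ${\cal V}={\cal V}_0+X'$ exactly, with
\[
{\cal V}_0=\frac{3-k^2}{16},\qquad X=\frac s2\,y(1-y)-\frac k8\,(y^{2/3}-y).
\]
Take $u=1$ with a logarithmic cutoff at $y=0$. Then $E$ tends to $\int_0^1{\cal V}dy={\cal V}_0$, which is negative for $k>\sqrt3$.

Conversely, $X$ is a difference of two nonnegative terms, and $y^{2/3}-y\le\frac12\sqrt y\,(1-y)$. For $k\le3/2$ we have $s\le25/32$, and so
\[
\frac{X^2}{y(1-y)}\le\max\Big(\frac{s^2}{16},\frac{k^2}{256}\Big)<\frac1{25}<\frac3{64}\le {\cal V}_0 .
\]
Hence $E\ge0$. This proves (ii), and (i) for $D=4$. $\Box$

\medskip
A maximal size for scalarizable black holes in $D=4$ was found numerically in~\cite{BHAU}, at $r_+^2/L^2\simeq0.59$. This value lies between our bounds $1/\sqrt3\simeq0.577$ and $2/3$.

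\section{Discussions}

For the Maxwell coupling, the relation proposed in~\cite{MZL} holds in a quantitative form on the whole nonextremal charged KN family. The Gibbs free energy measures the negative direction (\ref{gW}) of the Weinhold metric. It also fixes, together with the mass, a coupling above which the black hole must be tachyonic. Replacing $G$ by $G-\Omega J$ in the argument of $\B$ gives a coupling below which no axisymmetric mode grows. Both bounds reduce to the exact threshold when the rotation stops.

The direction of this relation deserves notice. Since $\B$ increases, an RN black hole with larger $G/M$ is harder to scalarize. One instability constrains the other, but they do not strengthen together.

For the GB coupling, the Euclidean negative mode of a static vacuum black hole supplies an unstable scalar configuration. For Kerr black holes, $\alpha\ge2G^2$ is sufficient for instability at every nonextremal spin. In AdS, the proposed relation fails if it is read as an equivalence with local thermodynamic instability. What holds in every dimension is that a scalarizable SAdS black hole is globally unstable.

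Our results leave three matters open. The lower bounds for rotating black holes do not exclude nonaxisymmetric instabilities. The bounds (\ref{main}) and (\ref{Kb}) are far apart near the extremal Kerr limit. Finally, we have compared each KN black hole with its static counterpart, but have not proved that the Maxwell threshold decreases monotonically with $a$.

\end{document}
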